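\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Seifert surfaces and the invariant of order three]{Regular Seifert surfaces, commutators and the Vassiliev invariant of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalfagianni and Lin stated that the Vassiliev invariants of an $n$-hyperbolic knot vanish up to an order $l(n)$ that tends to infinity with $n$. We show that this is false: for every $n$ there is an $n$-hyperbolic knot of genus one whose invariant of order three is not zero. The best possible value is $l(n)=2$. Under an additional braiding hypothesis on the Seifert surface, a short argument gives $l(n)=n$.
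\end{abstract}
\maketitle

\section{Introduction}

We show that $n$-hyperbolicity of a knot, however large $n$ may be, forces its Vassiliev invariants to vanish up to order two and no further. To state the results we need a few terms. A Seifert surface $S$ is \emph{regular} if it has a spine that is an unknotted bouquet of circles. The group $\pi:=\pi_1(S^3\setminus S)$ is then free. A regular surface of genus one is \emph{$n$-hyperbolic} if a push-off of one of the two circles lies in $\pi^{(n+1)}$, the $(n+1)$-th term of the lower central series. Definition \ref{defi:hyp} gives the condition in any genus. The boundary of such a surface is an \emph{$n$-hyperbolic knot}.

The main theorem of Kalfagianni and Lin \cite[Theorems 1.1 and 4.2]{KL} makes the following assertion.
\begin{itemize}
\item[$(*)$] \emph{For suitable natural numbers $l(n)>\log_2\frac{n-5}{144}$, no Vassiliev invariant of order $\leq l(n)$ distinguishes an $n$-hyperbolic knot from the unknot.}
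\end{itemize}
Our aim was to find a simpler proof of $(*)$. We do not give one, because \emph{$(*)$ is false}. Let $v_3$ be the invariant of order three that comes from the Jones polynomial.

\begin{theo}\label{theo:counter}
For every $k\geq 2$ there is a knot $K$ that bounds a $2k$-hyperbolic Seifert surface of genus one and has $v_3(K)=2^{k-1}$.
\end{theo}

Assertion $(*)$ requires $l(n)\geq 3$ for $n\geq 581$, so each $k\geq 291$ gives a counterexample. What we can prove in the direction of $(*)$ is the following.

\begin{theo}\label{theo:true}
Suppose that $K$ bounds an $n$-hyperbolic surface $S$, with $n\geq 1$.

\noindent a) The knot $K$ has trivial Alexander polynomial and is $2$-trivial.

\noindent b) If $S$ is braided (Definition \ref{defi:braided}), then $K$ is $n$-trivial.
\end{theo}

Thus, without an additional hypothesis, the largest admissible value of $l(n)$ is $2$ for every $n\geq1$. In \cite{KL} an affirmative answer to the next question is deduced from $(*)$. Our knots change with $n$, and we neither prove nor disprove that consequence.

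\begin{question}
If a single knot is $n$-hyperbolic for every $n$, is it $n$-trivial for every $n$?
\end{question}

The paper is organized as follows. In \S 2 we collect standard facts on Vassiliev invariants. In \S 3 we attach a regular surface $S_w$ of genus one to each word $w$ in two braids $A$ and $B$, and we compute the class $\lambda(w)\in\pi$ of a push-off. Let $\bar w$ be obtained from $w$ by inverting each letter. The main point is that $\lambda(\bar w)$ is conjugate to $\lambda(w)^{-1}$. So if $w$ and $\bar w$ agree modulo a deep term of the lower central series, then $\lambda(w)$ lies in a deep term too. This hypothesis on $w$ puts no restriction on its component of weight two. In \S 4 we show that this component equals $v_3(\partial S_w)$, and we prove both theorems. No result of \cite{KL} is used.

The relation between braid commutators and Vassiliev invariants, which we use throughout, is due to Stanford \cite{St}. The notion of $n$-hyperbolicity and assertion $(*)$ go back to \cite{KL1}, where the name is explained by the shape of the Seifert matrix. Theorem \ref{theo:true}(a) is a routine consequence of that shape, and we claim no novelty for it. The theorems on embedded gropes and claspers in \cite{Co}, \cite{CT} and \cite{Ha} have different hypotheses and are not affected by our examples. General formulas for $v_3$ of a genus one knot were found by Ohtsuki \cite{Oh} (see also \cite[Theorem 3.1]{It}) and by Lescop \cite{Le}. Ohtsuki's formula contains an invariant $v_2^{xy}$ of order two of the tangle of bands, and this term suggested where to look for a counterexample. The recursion that produces our words is the classical one of Prouhet, Thue and Morse.

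\section{Vassiliev invariants and pure braids}

A knot invariant with values in an abelian group extends to singular knots, each double point standing for a positive crossing minus a negative one. It has \emph{order $\leq n$} if it vanishes on knots with $n+1$ double points. We call a knot \emph{$n$-trivial} if no such invariant distinguishes it from the unknot. By \cite{Gu} this agrees with Gussarov's definition by sets of crossings.

In terms of the Jones polynomial $V$, let
$$v_2=-\tfrac16V''(1),\qquad v_3=-\tfrac1{36}\bigl(V'''(1)+3V''(1)\bigr).$$
These integer invariants have orders two and three. Both are $0$ on the unknot and $1$ on the right-handed trefoil, and neither depends on the orientation of the knot. We need the following standard properties; see \cite{CDM}.

\begin{itemize}
\item[(V1)] Taking the mirror image changes the sign of $v_3$.
\item[(V2)] The invariant $v_2$ is the quadratic coefficient of the Conway polynomial. For the boundary of a genus one surface it is the determinant of the Seifert matrix. A knot with $v_2=0$ is $2$-trivial.
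\item[(V3)] On a knot with two double points, $v_2$ is $1$ if the two chords of its chord diagram cross, and $0$ otherwise. On a knot with three double points, $v_3$ is $0$ if some chord crosses no other, and $1$ if exactly two pairs of chords cross.
\end{itemize}

For a group $G$ we write $[p,q]=pqp^{-1}q^{-1}$, $G^{(1)}=G$ and $G^{(m+1)}=[G^{(m)},G]$. Braids are read from bottom to top. In the generator $\sigma_i$, the strand going from position $i$ to position $i+1$ passes over the other one. Let $P_N$ be the pure braid group, let $p_{ij}$ be its standard generators, and let $J$ be the augmentation ideal of $\Z P_N$.

Fix an oriented knot and a cylinder that meets it in a trivial braid of $N$ strands. Let $e_i=\pm1$ record the direction of the $i$-th strand, and let $K_p$ be the knot obtained by putting $p\in P_N$ into the cylinder. The braid $p_{ij}$ becomes trivial when one crossing, of sign $e_ie_j$, is changed. Hence
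$$\tau_{ij}:=e_ie_j(p_{ij}-1)$$
is a singular braid with one double point, which joins strands $i$ and $j$. If $n_{ij}$ is the number of full turns that strands $i$ and $j$ of $p$ make about each other, then
\begin{equation}\label{eq:linear}
p-1\equiv\sum_{i<j}n_{ij}\,e_ie_j\,\tau_{ij}\pmod{J^2}.
\end{equation}

\begin{lem}[\cite{St}]\label{lem:stanford}
If $v$ has order $\leq n$, the linear extension of $p\mapsto v(K_p)$ vanishes on $J^{n+1}$. In particular, $v(K_p)$ depends only on $p$ modulo $P_N^{(n+1)}$.
\end{lem}

\begin{proof}
The $\tau_{ij}$ generate the ideal $J$, so $J^{n+1}$ is spanned by braids with $n+1$ double points. The identity
\begin{equation}\label{eq:comm}
[p,q]-1=\bigl((p-1)(q-1)-(q-1)(p-1)\bigr)p^{-1}q^{-1}
\end{equation}
shows by induction that $p-1\in J^m$ for $p\in P_N^{(m)}$.
\end{proof}

\section{Seifert surfaces}

\subsection{Generalities}
A \emph{spine} of a Seifert surface $S$ is a bouquet of circles in $S$ onto which $S$ deformation retracts. As in \cite[Definition 3.1]{KL}, the spine is \emph{regular} if it is isotopic in $S^3$ to a planar bouquet, and $S$ is \emph{regular} if it has such a spine. The two push-offs of a curve $\gamma\subset S$ are denoted by $\gamma^+$ and $\gamma^-$.

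Suppose that the bands of $S$ leave the top edge of a disc, run through a braid, and are joined in adjacent pairs by hooks above the braid. Then $S$ is regular, because the crossings of the spine can be removed, lowest first, by turning pairs of edges about the vertex. This is the form in which regular surfaces are presented in \cite[Lemma 3.2]{KL}.

\subsection{A family of surfaces of genus one}
Take four vertical bands lying flat in the projection plane, and consider two ways of braiding them.
\begin{itemize}
\item[$A$:] Bands $2$ and $3$ follow the braid $\sigma_2^2$ and remain flat.
\item[$B$:] Bands $1$ and $2$, treated as one wide ribbon, make a right-handed full twist. Equivalently, they follow $\sigma_1^2$ and each receives a right-handed full twist.
\end{itemize}
Let $\Gamma$ be the free group on the letters $A$ and $B$. Each $w\in\Gamma$ gives a pure braid of four bands. Let $w\mapsto\bar w$ be the automorphism of $\Gamma$ with $\bar A=A^{-1}$ and $\bar B=B^{-1}$.

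\begin{defi}
The surface $S_w$ consists, from bottom to top, of a disc $D$ with four bands leaving its top edge, the flat crossing $\sigma_2^{-1}$, the braid $w$, and two flat hooks joining positions $1,2$ and positions $3,4$. See Figure \ref{fig:surface}. We put $K_w:=\partial S_w$.
\end{defi}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.8,line width=1.2pt]
\draw[thin] (0.5,-0.7) rectangle (4.5,0);
\node at (2.5,-0.35) {$D$};
\draw (1,0)--(1,1.2);
\draw (4,0)--(4,1.2);
\draw (2,0)--(2.38,0.456);
\draw (2.62,0.744)--(3,1.2);
\draw (3,0)--(2,1.2);
\draw[thin] (0.5,1.2) rectangle (4.5,2.2);
\node at (2.5,1.7) {$w$};
\draw (1,2.2) arc (180:0:0.5);
\draw (3,2.2) arc (180:0:0.5);
\node at (1.5,3.05) {$\gamma$};
\node at (3.5,3.05) {$\beta$};
\end{tikzpicture}
\caption{The surface $S_w$. Each thick line stands for a band.}
\label{fig:surface}
\end{figure}

Let $\gamma$ and $\beta$ be the circles of the spine through the left and the right hook. Their feet alternate on $\partial D$. So $S_w$ is a regular Seifert surface of genus one, and $\gamma,\beta$ form a symplectic basis. The positive side of $D$ is the one facing the reader.

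\begin{lem}\label{lem:basic}
a) The knots $K_{wB}$ and $K_w$ are isotopic.

\noindent b) The mirror image of $K_w$ is $K_{A\bar w}$.

\noindent c) The knots $K_1$ and $K_A$ are trivial, and $v_2(K_{A^2})=-2$.
\end{lem}

\begin{proof}
a) Give the left hook a full turn about its vertical axis.

b) Reflection in the projection plane changes $\sigma_2^{-1}w$ into $\sigma_2\bar w=\sigma_2^{-1}A\bar w$.

c) The surface $S_1$ is the standard genus one surface of the unknot, and $K_A$ is the mirror image of $K_1$. In $S_{A^j}$ both bands are flat and have no self-crossings, so their self-linking numbers vanish. With the two middle strands directed upward, $\lk(\gamma^+,\beta)=j$ and $\lk(\gamma^-,\beta)=j-1$. By (V2), $v_2(K_{A^j})=-j(j-1)$.
\end{proof}

\subsection{Lower central series and the push-off}
We use the Wirtinger presentation of the spine, based at the reader's eye. At any level of the braid, the generator belonging to a strand passes behind it from left to right. The fourth strand takes no part in $w$. Let $G$ be the free group on the generators $z_1,z_2,z_3$ of the first three strands at the top of $w$, and put
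$$c:=z_1z_2,\qquad d:=z_2z_3.$$

Let $h_i(w)\in G$ be the word read from the under crossings as one follows the positive push-off of strand $i$ up through $w$. The generator of strand $i$ at the bottom of $w$ is
$$\theta_w(z_i):=h_i(w)\,z_i\,h_i(w)^{-1}.$$
Here $\theta_w$ is Artin's automorphism of $G$. Placing $u$ below $w$ gives
\begin{equation}\label{eq:cocycle}
\theta_{uw}=\theta_w\circ\theta_u,\qquad h_i(uw)=\theta_w\bigl(h_i(u)\bigr)\,h_i(w).
\end{equation}
In the flat braid $\sigma_i^2$, strands $i$ and $i+1$ read $z_{i+1}^{-1}$ and $z_{i+1}^{-1}z_i^{-1}z_{i+1}$ respectively. A right-handed full twist at the top of band $j$ appends $z_j^{-1}$. Therefore
\begin{equation}\label{eq:table}
(h_1,h_2,h_3)(A)=(1,\ d^{-1}z_2,\ d^{-1}z_3),\qquad
(h_1,h_2,h_3)(B)=(c^{-1},\ c^{-1},\ 1).
\end{equation}

Because of the hooks, the four generators at the top of $w$ have the form $x^{-1},x,y,y^{-1}$ in $\pi=\pi_1(S^3\setminus S_w)$. The crossing relations express all other generators through these. The product of the four generators is the same at every level, so the relation at the vertex holds automatically. Thus we may identify $\pi$, for every $w$, with the free group on $x,y$. Define $\rho\colon G\to\pi$ by
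$$\rho(z_1)=x^{-1},\qquad\rho(z_2)=x,\qquad\rho(z_3)=y.$$
The curve $\gamma^+$ goes up strand $1$ and down strand $2$, and outside $w$ it passes under nothing. Its class is therefore
\begin{equation}\label{eq:lambda}
\lambda(w):=[\gamma^+]=\rho\bigl(h_1(w)\,h_2(w)^{-1}\bigr).
\end{equation}

The next lemma is a standard property of pure braids (compare \cite{FR}).

\begin{lem}\label{lem:cont}
If $u\equiv w$ modulo $\Gamma^{(m)}$, then $\lambda(u)\equiv\lambda(w)$ modulo $\pi^{(m)}$.
\end{lem}

\begin{proof}
Let $N_m$ be the set of $u\in\Gamma$ with $h_i(u)\in G^{(m)}$ for all $i$. By \eqref{eq:cocycle}, $N_m$ is a subgroup, and $uw^{-1}\in N_m$ exactly when $h_i(u)\equiv h_i(w)$ modulo $G^{(m)}$ for all $i$. So it suffices to prove $\Gamma^{(m)}\subset N_m$. This is clear for $m=1$.

Let $u\in N_m$ and $w\in\Gamma$, and work modulo $G^{(m+1)}$. Each $h_i(u)$ is central, so $\theta_u$ is the identity. The automorphism $\theta_w$ acts trivially on $G/G^{(2)}$, hence on $G^{(m)}/G^{(m+1)}$, so it fixes $h_i(u)$. Now \eqref{eq:cocycle} gives
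$$h_i(uw)\equiv h_i(u)h_i(w)\equiv h_i(wu).$$
Hence $[u,w]\in N_{m+1}$, which completes the induction.
\end{proof}

The second lemma is a form of the classical symmetry of rational tangles. We verify it by a direct computation.

\begin{lem}\label{lem:sym}
For every $w\in\Gamma$, the element $\lambda(\bar w)$ is conjugate to $\lambda(w)^{-1}$ in $\pi$.
\end{lem}

\begin{proof}
Let $E:=\langle z_1,z_2,z_3,t\mid z_1tz_2=t\rangle$. Extend $\rho$ and $\theta_w$ to $E$ by
$$\rho(t)=1,\qquad\theta_w(t)=h_1(w)\,t\,h_2(w)^{-1}.$$
Both extensions respect the relation. We still have $\theta_{uw}=\theta_w\circ\theta_u$, and \eqref{eq:lambda} becomes $\lambda(w)=\rho\theta_w(t)$. By \eqref{eq:table}, $\theta_A$ fixes $z_1$ and $d$, sends $z_2$ to $d^{-1}z_2d$, and sends $t$ to $tz_3=z_1td$. The map $\theta_B$ fixes $z_3$ and acts on $z_1,z_2,t$ by $q\mapsto c^{-1}qc$.

Define $r\colon E\to E$ by
$$r(z_1)=z_2^{-1},\qquad r(z_2)=z_1^{-1},\qquad r(z_3)=cz_3,\qquad r(t)=t^{-1}.$$
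This respects the relation, and $r(c)=c^{-1}$, $r(d)=d$, $r^2=1$ and $\rho r=\rho$. The composites with $\theta_A$ and $\theta_B$ are
\begin{align*}
\theta_Ar:\quad&z_1\mapsto d^{-1}z_2^{-1}d,&&z_2\mapsto z_1^{-1},&&t\mapsto d^{-1}t^{-1}z_1^{-1},&&d\mapsto d;\\
\theta_Br:\quad&z_1\mapsto c^{-1}z_2^{-1}c,&&z_2\mapsto c^{-1}z_1^{-1}c,&&t\mapsto c^{-1}t^{-1}c,&&z_3\mapsto cz_3.
\end{align*}
The second map inverts $c$, and its square is the identity. The square of the first fixes $d$, sends $z_1$ to $d^{-1}z_1d$, and sends $t$ to $d^{-1}z_1tz_2d=d^{-1}td$. Since $z_1,d,t$ generate $E$, this square is an inner automorphism.

So $\theta_{\bar w}=r\theta_wr$ holds in $\operatorname{Out}(E)$ for $w=A$ and $w=B$, and hence for all $w$. It follows that $\lambda(\bar w)$ is conjugate to
$$\rho r\theta_wr(t)=\rho\theta_w(t^{-1})=\lambda(w)^{-1}.\qedhere$$
\end{proof}

\begin{pro}\label{pro:deep}
If $\bar w\equiv w$ modulo $\Gamma^{(m)}$, then $\lambda(w)\in\pi^{(m)}$.
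\end{pro}

\begin{proof}
By Lemmas \ref{lem:cont} and \ref{lem:sym}, $\lambda=\lambda(w)$ is conjugate to its inverse modulo $\pi^{(m)}$. Suppose that $\lambda\in\pi^{(j)}$ with $j<m$. Then $\lambda$ is central modulo $\pi^{(j+1)}$, so $\lambda^2\in\pi^{(j+1)}$. As $\pi$ is free, $\pi^{(j)}/\pi^{(j+1)}$ is torsion free. Hence $\lambda\in\pi^{(j+1)}$, and we conclude by induction on $j$.
\end{proof}

\subsection{An example}
Take $w=[A,B]$. Since $\rho\theta_B=\rho$, we have
$$\lambda(w)=\rho\theta_A^{-1}\theta_B\theta_A(t)=\rho\theta_A^{-1}(c^{-1}tcz_3).$$
The map $\rho\theta_A^{-1}$ sends $c$, $t$, $z_3$ to $[y,x]$, $xy^{-1}x^{-1}$, $xyx^{-1}$ respectively. Hence
$$\lambda([A,B])=xyx^{-1}y^{-1}xy^{-1}x^{-1}y=[[x,y],y^{-1}]\in\pi^{(3)}.$$
This is the word that occurs for the $2$-hyperbolic surface in \cite[\S 3.4]{KL}.

\section{Commutators and the invariant of order three}

\subsection{Definitions and the main result}
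Let $S$ be a Seifert surface with a regular spine whose circles $\gamma_1,\beta_1,\ldots,\gamma_g,\beta_g$ form a symplectic basis of $H_1(S)$. Let $x_i,y_i\in\pi$ be meridians of the corresponding bands. Write $\Pi_i$ for the quotient of $\pi$ by the normal closure of $\{x_j,y_j: j<i\}$.

\begin{defi}[{\cite[Definition 4.1]{KL}}]\label{defi:hyp}
The surface $S$ is \emph{$n$-hyperbolic} if the spine, its numbering and signs $\epsilon_i$ can be chosen so that the image of $[\gamma_i^{\epsilon_i}]$ lies in $\Pi_i^{(n+1)}$ for every $i$.
\end{defi}

The wording in \cite{KL} allows more freedom in the choice of $\beta_i$, $x_i$ and $y_i$. This has no effect on Theorem \ref{theo:counter}, since in genus one no quotient is taken. Nor does it affect Theorem \ref{theo:true}(a), whose proof uses only homology classes.

Theorem \ref{theo:counter} will follow from Proposition \ref{pro:deep} and the next proposition.

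\begin{pro}\label{pro:v3}
If $w\equiv[A,B]^m$ modulo $\Gamma^{(3)}$ and $\bar w\equiv w$ modulo $\Gamma^{(4)}$, then $v_3(K_w)=m$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{theo:counter}, assuming Proposition \ref{pro:v3}]
Define elements of $\Gamma^{(2)}$ by
$$w_1=[A,B],\qquad w_{k+1}=w_k\,\bar w_k.$$
We claim that
\begin{equation}\label{eq:words}
w_k\equiv[A,B]^{2^{k-1}}\pmod{\Gamma^{(3)}},\qquad\bar w_k\equiv w_k\pmod{\Gamma^{(2k+1)}}.
\end{equation}
For $k=1$ this holds because $[A^{-1},B^{-1}]\equiv[A,B]$ modulo $\Gamma^{(3)}$. Assume it for $k$, and write $\bar w_k=w_ku$ with $u\in\Gamma^{(2k+1)}$. Then
$$w_{k+1}=w_kw_ku,\qquad\bar w_{k+1}=w_kuw_k.$$
The first equation gives $w_{k+1}\equiv w_k^2$ modulo $\Gamma^{(3)}$. Also $w_k$ and $u$ commute modulo $[\Gamma^{(2)},\Gamma^{(2k+1)}]\subset\Gamma^{(2k+3)}$. This proves \eqref{eq:words} for $k+1$.

By Proposition \ref{pro:deep}, $\lambda(w_k)\in\pi^{(2k+1)}$, so $S_{w_k}$ is $2k$-hyperbolic. For $k\geq2$, Proposition \ref{pro:v3} applies and gives $v_3(K_{w_k})=2^{k-1}$.
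\end{proof}

\subsection{Proof of Proposition \ref{pro:v3}}
Number the edges of the four bands $1,\ldots,8$ from left to right. Passing from bands to edges gives a homomorphism $\Gamma\to P_8$, which we omit from the notation. We are in the setting of \S 2, and we may orient the knots so that $e_i=(-1)^i$. For $j=2,3$, let $f_j\colon\Z P_8\to\Z$ be the linear extension of $p\mapsto v_j(K_p)$. By Lemma \ref{lem:stanford} it vanishes on $J^{j+1}$.

Put $a=A-1$ and $b=B-1$. By \eqref{eq:linear}, modulo $J^2$ we have
\begin{equation}\label{eq:ab}
a\equiv\tau_{35}-\tau_{36}-\tau_{45}+\tau_{46},\qquad
b\equiv\sum_{1\leq i<j\leq4}(-1)^{i+j}\tau_{ij}.
\end{equation}

\begin{lem}\label{lem:aba}
We have $f_3(aba)=-f_2(a^2)=2$.
\end{lem}

\begin{proof}
The second equality follows from Lemma \ref{lem:basic}(c). For the first, by \eqref{eq:ab} it is enough to show that
\begin{equation}\label{eq:local}
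f_3(\tau\,b\,\tau')=-f_2(\tau\tau')\qquad\text{for }\tau,\tau'\in\{\tau_{35},\tau_{36},\tau_{45},\tau_{46}\}.
\end{equation}
Here $\tau$ lies below $b$ and $\tau'$ lies above it.

Above the level of $b$, the edges $1,\ldots,4$ form two arcs of the knot. One joins $1$ to $4$ and the other joins $2$ to $3$. One of these arcs carries a single end of the chord $\tau'$, and the other carries no chord end. Let $j,j'$ be the edges of the former and $i,i'$ those of the latter. In each pair the parities are opposite. Now expand $b$ into the six terms of \eqref{eq:ab}, with the convention $\tau_{ij}=\tau_{ji}$.
\begin{itemize}
\item The terms $\tau_{ij}$ and $\tau_{i'j}$ give the same chord diagram with opposite signs, so they cancel. So do $\tau_{ij'}$ and $\tau_{i'j'}$.
\item The chord $\tau_{ii'}$ crosses no other chord, so it contributes $0$.
\item The remaining term is $-\tau_{jj'}$. Its chord crosses $\tau'$ and does not cross $\tau$.
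\end{itemize}
By (V3), $f_3(\tau\,\tau_{jj'}\,\tau')$ is $1$ if $\tau$ and $\tau'$ cross, and $0$ if they do not. The same is true of $f_2(\tau\tau')$. This proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:v3}]
By (V1) and Lemma \ref{lem:basic}(b), $f_3(A\bar w)=-f_3(w)$. By Lemma \ref{lem:stanford} and the second hypothesis, $f_3(A\bar w)=f_3(Aw)$. Hence
$$-2f_3(w)=f_3(Aw)-f_3(w)=f_3(aw).$$
By \eqref{eq:comm} and the first hypothesis, $w\equiv1+m(ab-ba)$ modulo $J^3$. Thus
$$-2f_3(w)=f_3(a)+mf_3(a^2b)-mf_3(aba).$$
The first term on the right vanishes by Lemma \ref{lem:basic}(c), and the second by Lemma \ref{lem:basic}(a). By Lemma \ref{lem:aba} we are left with $-2f_3(w)=-2m$.
\end{proof}

\subsection{Invariants that do vanish}

\begin{proof}[Proof of Theorem \ref{theo:true}(a)]
Since $n\geq1$, the homology class of $\gamma_i^{\epsilon_i}$ is a combination of the $x_j,y_j$ with $j<i$. Therefore
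\begin{equation}\label{eq:lk}
\lk(\gamma_i^{\epsilon_i},\gamma_j)=\lk(\gamma_i^{\epsilon_i},\beta_j)=0\qquad\text{for }j\geq i.
\end{equation}
Let $M$ be the Seifert matrix in the basis $\gamma_1,\beta_1,\ldots,\gamma_g,\beta_g$. By \eqref{eq:lk}, its first row or its first column is zero. Since $M-M^T$ is the intersection matrix, the first row and the first column of $M-sM^T$ each have a single non-zero entry. These entries are in the second place, and their product is $\pm s$. Expanding the determinant along this row and this column removes the pair $\gamma_1,\beta_1$. By induction $\det(M-sM^T)=\pm s^g$. So the Alexander polynomial is trivial, and (V2) finishes the proof.
\end{proof}

For part (b), write $S$ as a disc $D$ with bands along the circles of the spine. Let $S^i$ be the union of $D$ with the bands of $\gamma_j,\beta_j$ for $j\geq i$. Then $S^{\,i}$ has complement with fundamental group $\Pi_i$; to avoid confusion with spheres we denote this surface by $F_i$. Thus $F_1=S$ and $F_{g+1}=D$. Let $Q$ be the ball complementary to a bicollar $D\times[-1,1]$. The rectangle between $\gamma_i\cap D$ and $(\gamma_i\cap D)\times\{\epsilon_i\}$ meets $\partial Q$ in an arc $\eta_i$, which joins the two ends of $\gamma_i\cap Q$.

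\begin{defi}\label{defi:braided}
An $n$-hyperbolic surface is \emph{braided} if the following hold for each $i$.

\noindent i) The four feet of $\gamma_i$ and $\beta_i$ are consecutive on $\partial D$.

\noindent ii) Under some identification of $Q$ with $D^2\times[0,1]$, the cores of the bands of $F_i$ form a braid, and $\eta_i$ meets $\partial D^2\times[0,1]$ in a single vertical segment.
\end{defi}

\begin{proof}[Proof of Theorem \ref{theo:true}(b)]
Let $v$ have order $\leq n$. It suffices to show that $v(\partial F_i)=v(\partial F_{i+1})$ for each $i$.

Use the identification in ii). After a level-preserving change of coordinates, the cores other than $\gamma_i$ are vertical. Their complement in $Q$ is then $X\times[0,1]$, where $X$ is a punctured disc. Pushing $\eta_i$ slightly into $Q$ gives an arc $\eta$ that rises monotonically. Let $F'$ be the Seifert surface obtained from $F_i$ by replacing the band of $\gamma_i$ with a band along $\eta$ of self-linking number zero.

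The loop formed by $\gamma_i\cap Q$ and $\eta$ projects to an element $u\in\pi_1(X)$. Up to conjugacy and inversion, $u$ is the image of $[\gamma_i^{\epsilon_i}]\in\Pi_i^{(n+1)}$, so $u\in\pi_1(X)^{(n+1)}$. Monotone arcs in $X\times[0,1]$ are graphs of paths in $X$, and homotopic paths have isotopic graphs. Hence the cores of $F_i$ are obtained from those of $F'$ by inserting the pure braid that moves one point along $u$. Inserting this braid with flat bands changes no self-linking number, so by \eqref{eq:lk} it turns $F'$ into $F_i$. Passing from $u$ to the pure braid of band edges is a homomorphism. Lemma \ref{lem:stanford} therefore gives $v(\partial F_i)=v(\partial F')$.

The core of the new band of $F'$ bounds a disc, made of the rectangle above and the thin strip between $\eta_i$ and $\eta$. Since the self-linking number is zero, this is a compressing disc for $F'$. By i), an arc in $D$ splits $F'$ into a copy of $F_{i+1}$ and a punctured torus containing this core. The compression turns the punctured torus into a disc. So $\partial F'$ is isotopic to $\partial F_{i+1}$.
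\end{proof}

\begin{remark}
In \cite{KL}, assertion $(*)$ is derived from Proposition 4.4 of that paper. That proposition says that a band whose push-off lies deep in the lower central series can be straightened without changing the invariants of low order. Straightening the band of $\gamma$ in $S_{w_k}$ produces the unknot and changes $v_3$ by $2^{k-1}$, so this step fails. Braidedness restores it because homotopic monotone arcs are isotopic. An earlier version of the same proposition is used in \cite[Proposition 2.6]{KL2}; we do not examine the results of that paper here.
\end{remark}

\end{document}
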